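# Hubbard model versus strong-coupling model: Error bounds for the one-particle spectrum on the scale J

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $t$-$J$ model, completed by three-site terms and first-order corrections to the electron operator, is proved to reproduce the momentum-resolved Hubbard spectrum down to the resolution $J=4t^2/U$ at large $U$, on lattices of any size and dimension. At half filling the error at resolution $\eta$ between $J$ and $t$ is $O(t^3/U^2\eta)$, as for a three-site molecule, and this rate is optimal. Earlier size-independent estimates become empty before the scale $J$ is reached. In two dimensions the agreement persists for hole densities $x\ll t/U$. The bounds extend to every even order, and they hold down to zero temperature when the effective model is given the transformed Hubbard state. At half filling and temperatures above a fixed multiple of $J$, the Heisenberg Gibbs state can be used instead.

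---

The photoemission spectrum of a Mott insulator contains two energy scales. A hole hops with amplitude $t$, while the dispersion of its low-energy peak is set by the superexchange $J$. That dispersion is usually calculated in the $t$-$J$ model. Eskes and Eder [1] found that the Hubbard spectrum of a $4\times4$ cluster is recovered if one also keeps the three-site terms and transforms the electron operator. Spin-polaron theory [2] and cluster perturbation theory [3] support this picture, but give no error bound for the infinite lattice.

Rigorous work on the $t/U$ expansion has treated phase diagrams [4] and, recently, the pressure and staggered magnetization [5]. For dynamics, the best size-independent estimates we know are those of Abanin *et al.* [6] and Gong *et al.* [7]. They multiply the neglected terms by the space-time volume of the light cone. For the second-order model in $d$ dimensions this gives an error $(t/U)^2(t\tau)^{d+1}$ at time $\tau$. At $\tau=1/J$ it is of order $(U/t)^{d-1}$, which is not small in any dimension.

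In this Letter we replace $(t\tau)^{d+1}$ by $t\tau$ at half filling, for all times up to $1/J$, and obtain the crossover with doping. The gain has a simple origin. Fast processes occur only next to a hole, and there are few holes. The rest of the lattice evolves with velocity $J$ rather than $t$. We also show that the new rate is optimal, and that the bare $t$-$J$ model can be wrong by order one at resolution $J$.

We consider the Hubbard model on a finite subset $\Lambda$ of $\mathbb Z^d$ or on a torus,

$$
H=\frac U2Q+T,\qquad Q=\sum_iq_i,\quad q_i=(n_i-1)^2,\qquad T=-\sum_{i,j,\sigma}t_{ij}a^\dagger_{i\sigma}a_{j\sigma}. \tag{1}
$$

The hopping is real, symmetric and of finite range, with $t_{ii}=0$ and $|t_{ij}|\le t$. Further-neighbor terms are allowed. The operator $Q$ counts empty and doubly occupied sites, which we call *defects*. We write $N$ for the electron number, $D=\sum_iD_i$ for the number of doubly occupied sites, and $\lambda=t/U$. In derivations $t=1$.

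Fix an even order $n\ge2$ and a higher auxiliary order $M=4n(d+1)+2$. Constants $C$ depend only on $n$, $d$ and the hopping range, and $\lambda$ is taken below a threshold with the same dependence. For an interaction $\Phi=\sum_X\Phi_X$, with $\Phi_X$ even in the fermions and supported on $X$, define the strength

$$
\|\Phi\|_*=\max_i\sum_{X\ni i}|X|e^{\operatorname{diam}X}\|\Phi_X\|.
$$

The canonical transformation [4,8] has the generator $S=\sum_{p=1}^M\lambda^pS_p$. The coefficient of $\lambda^{p-1}$ in $e^SHe^{-S}$ is $[S_p,Q/2]+X_p$, where $X_p$ involves only the earlier $S_{p'}$. Split each local term of $X_p$ into parts $X_p^{(m)}$ that change $Q$ by $2m$, and take $Z_p=X_p^{(0)}$ and $S_p=\sum_{m\ne0}X_p^{(m)}/m$. Then

$$
e^SHe^{-S}=H_M+R,\qquad H_n=\frac U2Q+\sum_{p=1}^n\lambda^{p-1}Z_p,\qquad \|R\|_*\le C\lambda^M. \tag{2}
$$

The bound on $R$ holds because a $p$-fold commutator with $S$ has strength at most $p!(C\lambda)^p$, so the exponential series converges. Each local term of $Z_p$ has finite range, conserves $Q$ and $N$, and has degree $p$ in the hopping.

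For a fixed spin $\sigma$, let $A_{n,i}$ be the expansion of $e^Sa_{i\sigma}e^{-S}$ through order $\lambda^{n-1}$. It has finite range and its error is $O(\lambda^n)$.

For $n=2$, write $T=T_0+T_++T_-$ according to the change in $D$. Then $S_1=T_+-T_-$, $Z_1=T_0$ and $Z_2=[T_+,T_-]$. Let $P$ project on $D=0$. Apart from the term $UQ/2$, we obtain the Hamiltonian and electron operator of Ref. [1]:

$$
\begin{aligned}
H_{sc}=P\Big[&T+\sum_{i<j}\frac{4t_{ij}^2}U\Big(\mathbf S_i\cdot\mathbf S_j-\frac{n_in_j}4\Big)\\
&-\sum_{i,\,j\ne l,\,\sigma}\frac{t_{ji}t_{il}}U\big(a^\dagger_{j\sigma}n_{i\bar\sigma}a_{l\sigma}-a^\dagger_{j\bar\sigma}a^\dagger_{i\sigma}a_{i\bar\sigma}a_{l\sigma}\big)\Big]P,
\end{aligned} \tag{3}
$$

$$
PA_{2,i}P=P\Big[a_{i\sigma}+\sum_j\frac{t_{ij}}U\big(n_{i\bar\sigma}a_{j\sigma}-a^\dagger_{i\bar\sigma}a_{i\sigma}a_{j\bar\sigma}\big)\Big]P. \tag{4}
$$

The one-particle spectrum in a state $\rho$ is the Fourier transform of

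$$
G(\tau)=\operatorname{Tr}\rho\,\{e^{iH\tau}a^\dagger_{\mathbf k\sigma}e^{-iH\tau},a_{\mathbf k\sigma}\}.
$$

We write $G_n[\rho_0]$ for the same expression with $H_n$, $A_n$ and a state $\rho_0$ in place of $H$, $a$ and $\rho$. Put

$$
\epsilon_n(\tau)=(t/U)^n\,(1+t|\tau|)\,(1+J|\tau|)^{d+1}. \tag{5}
$$

The following statements hold for all $\Lambda$, $\mathbf k$ and $\tau$. They therefore hold in any thermodynamic limit.

**Theorem 1.** *Let $\rho$ be any state, $\rho'=e^S\rho e^{-S}$, and $\delta=\operatorname{Tr}\rho'Q/|\Lambda|$. Then*

$$
|G(\tau)-G_n[\rho'](\tau)|\le C\epsilon_n(\tau)\Big[1+\delta\,\big(t|\tau|+\ln(U/t)\big)^d\Big]. \tag{6}
$$

**Theorem 2.** *Let $\rho$ be the Gibbs state of $H+hN$ with $h\ge0$ at temperature $1/\beta\le t$, or any of its ground states. Let $x=1-\langle N\rangle/|\Lambda|$. Let $\bar\rho$ be obtained from $\rho'$ by removing the down electron from every doubly occupied site, so that $\bar\rho=P\bar\rho P$. Then (6) holds with $\bar\rho$ in place of $\rho'$ and $|x|$ in place of $\delta$. At half filling, $h=0$, the bracket can be omitted.*

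**Theorem 3.** *There is a constant $C_0$ such that, for the Gibbs state with $h=0$ and $C_0J\le1/\beta\le t$,*

$$
|G(\tau)-G_n[\rho_n](\tau)|\le C\epsilon_n(\tau). \tag{7}
$$

*Here $\rho_n$ is the Gibbs state of $H_n$ on the singly occupied subspace. For $n=2$ it is the Heisenberg Gibbs state.*

The proofs use the Lieb-Robinson bound in the following form [9]. Let an evolution be generated by on-site terms and a possibly time-dependent interaction $\Phi$, and put $w=\int\|\Phi\|_*ds$. For $O$ and $O'$ supported on disjoint sets $X$ and $X'$,

$$
\|[O(\tau),O']\|\le C\|O\|\|O'\|\min(|X|,|X'|)\,e^{Cw-\operatorname{dist}(X,X')}. \tag{8}
$$

If both operators are odd, the anticommutator replaces the commutator. The on-site terms, and hence $U$, do not enter.

Inserting (8) in Duhamel's formula has two standard consequences for $O$ supported in a ball of radius $r$. First, two evolutions with the same on-site terms, both with integrated strength at most $w$, obey

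$$
\|O_\Phi-O_{\Phi'}\|\le C\|O\|(1+r+w)^d\int\|\Phi-\Phi'\|_*ds. \tag{9}
$$

Second, dropping terms that reach farther than $\ell$ from the ball changes $O(\tau)$ by at most

$$
C\|O\|(1+r)^de^{Cw-\ell/2}. \tag{10}
$$

We also use the elementary inequality, valid for any projector $\Pi$ and any state,

$$
|\langle O\rangle|\le2\|O\|\langle1-\Pi\rangle^{1/2}\qquad\text{if }\Pi O\Pi=0. \tag{11}
$$

Let $r$ now be a radius such that $A_{M,i}$ and all terms of $H_M$ touching $i$ lie in the ball $B_r(i)$. For a function $\phi$ on the lattice write $A_n[\phi]=\sum_i\phi_iA_{n,i}$. Then $\|A_n[\phi]\|\le C\|\phi\|_2$, because $\|A\|^2\le\|\{A^\dagger,A\}\|$ and only overlapping pairs contribute to the anticommutator. In particular $|G_n|\le C$, so it suffices to treat $0\le\tau\le\lambda^{-n}$.

Choose $\ell=C_1(\tau+\ln(1/\lambda))\le C\lambda^{-n}$. We take $C_1$ so large that $\ell\ge r$ and that all tails (8) and (10) beyond $\ell$ below sum to $O(\lambda^M)$ per site. Our choice of $M$ ensures

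$$
\ell^{2d+1}\lambda^{M/2-1}\le C\lambda^n. \tag{12}
$$

We first pass from the Hubbard model to order $M$. Write $G$ as a sum over pairs of sites. Pairs farther apart than $\ell$ are negligible by (8), for both $H$ and $H_M$. For each remaining pair, (2) and (9) give an error $C\lambda^M\ell^{d+1}$. There are at most $C\ell^d$ such pairs per site, so

$$
|G-G_M[\rho']|\le C\lambda^M\ell^{2d+1}\le C\lambda^n. \tag{13}
$$

By (10), $G_n$ and $G_M$ also have a local form. For every state $\rho_0$,

$$
G_n[\rho_0]=\frac1{|\Lambda|}\sum_i\operatorname{Tr}\rho_0F_i+O(\lambda^M), \tag{14}
$$

where $F_i$ is even, is supported in $B_{2\ell}(i)$, and has norm at most $C\ell^d$.

The main step is to come down from order $M$ to order $n$ without the light-cone factor. We use the quasispin of Östlund and Granath [10],

$$
\chi_i^+=a^\dagger_{i\uparrow}a_{i\downarrow}+a^\dagger_{i\uparrow}a^\dagger_{i\downarrow},\qquad\chi_i^z=2n_{i\uparrow}-1.
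$$

These even operators generate a Pauli algebra on each site and commute with every $q_j$. On singly occupied sites they are the ordinary Pauli matrices.

Let $\Pi_X=\prod_{i\in X}(1-q_i)$. A local term $z$ of $Z_p$, supported on $X$, commutes with $\Pi_X$. Hence there is a unique quasispin operator $\hat z$ on $X$ with $z\Pi_X=\hat z\Pi_X$, and $\|\hat z\|\le\|z\|$. The difference $z-\hat z$ vanishes unless $X$ contains a defect.

For odd $p$ we have $\hat z=0$, as in the familiar half-filled expansion [8]. Indeed, the particle-hole map $a_{i\uparrow}\to a^\dagger_{i\downarrow}$, $a_{i\downarrow}\to-a^\dagger_{i\uparrow}$ fixes $q_i$ and $\mathbf S_i$, and thus fixes $\Pi_Xz\Pi_X$. But it reverses every hopping term, and so multiplies $z$ by $(-1)^p$.

Collecting the terms $\hat z$ in $K_n$ and the terms $z-\hat z$ in $Y_n$ gives

$$
H_n=\frac U2Q+K_n+Y_n,\qquad Y_n=\sum_iy_{n,i},\qquad y_{n,i}=\theta_iy_{n,i}\theta_i. \tag{15}
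$$

Here $y_{n,i}$ is supported in $B_r(i)$ and conserves $Q$, and $\theta_i=1-\Pi_{B_r(i)}$ detects a defect in that ball. Since $n$ is even,

$$
\|K_n\|_*\le C\lambda,\quad\|K_M-K_n\|_*\le C\lambda^{n+1},\quad\|y_{M,i}-y_{n,i}\|\le C\lambda^n,\quad\sum_i\theta_i\le CQ. \tag{16}
$$

All of this remains true if only the terms inside a region $\Omega$ are kept, with $Q$ counting the defects in $\Omega$.

**Lemma.** *On any region, let $\Gamma_n=\{e^{iH_n\tau}A_n[\phi]^\dagger e^{-iH_n\tau},A_n[\psi]\}$. In every state,*

$$
|\langle\Gamma_M-\Gamma_n\rangle|\le C\epsilon_n(\tau)\,(1+\langle Q\rangle)\,\|\phi\|_2\|\psi\|_2. \tag{17}
$$

*Proof.* We use the interaction picture of the spin background. Let $\alpha^n_s(O)=e^{iK_ns}Oe^{-iK_ns}$. By (9) and (16), for $O$ supported in a ball of radius $r$ and $0\le s\le\tau$,

$$
\|\alpha_s^M(O)-\alpha_s^n(O)\|\le\gamma\|O\|,\qquad\gamma=C\lambda^n(1+\lambda\tau)^{d+1}. \tag{18}
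$$

The unitary $W_n(s)=e^{iK_ns}e^{-iH_ns}$ conserves $Q$ and obeys

$$
i\dot W_n=\big[UQ/2+\alpha^n_s(Y_n)\big]W_n,\qquad e^{iH_n\tau}Oe^{-iH_n\tau}=W_n^\dagger\,\alpha^n_\tau(O)\,W_n.
$$

The generators of $W_M$ and $W_n$ differ by $\sum_i\Delta_i$, where $\Delta_i=\alpha_s^M(y_{M,i})-\alpha_s^n(y_{n,i})$ has norm at most $C\gamma$. The spin evolution spreads these operators, but it does not move defects: $\alpha_s$ fixes $\theta_i$. Thus $\Delta_i=\theta_i\Delta_i\theta_i$. For unit vectors $u,v$ with $Q=m$, the Cauchy-Schwarz inequality and (16) give

$$
\Big|\sum_i\langle u|\Delta_i|v\rangle\Big|\le C\gamma\sum_i\|\theta_iu\|\|\theta_iv\|\le C\gamma m. \tag{19}
$$

Therefore $W_M(\tau)-W_n(\tau)$ has norm at most $C\gamma m\tau$ on the sector $Q=m$.

Next let $E_i=\alpha^M_s(A_{M,i})-\alpha^n_s(A_{n,i})$ with $s=0$ or $\tau$. Its norm is at most $C\gamma$. An odd operator on a ball cannot connect two states in which that ball is singly occupied, so $(1-\theta_i)E_i(1-\theta_i)=0$. For unit vectors $u,v$ with $Q=m'$ and $Q=m$, respectively,

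$$
\Big|\sum_i\phi_i\langle u|E_i|v\rangle\Big|\le C\gamma\sum_i|\phi_i|\big(\|\theta_iu\|+\|\theta_iv\|\big)\le C\gamma\|\phi\|_2\big(\sqrt{m'}+\sqrt m\big). \tag{20}
$$

Now $\Gamma_n=\{W_n^\dagger\,\alpha^n_\tau(A_n[\phi])^\dagger\,W_n,\,A_n[\psi]\}$. Every factor is bounded and changes $Q$ by at most a constant. Replacing the factors one at a time shows that $\Gamma_M-\Gamma_n$ has norm at most $C\gamma(1+\tau)(1+m)\|\phi\|_2\|\psi\|_2$ on the sector $Q=m$. This operator also changes $Q$ by at most a constant, so summing over sectors gives (17). ∎

To prove Theorem 1, cut $\Lambda$ into cells $c$ of side comparable to $\ell$. Let $c'$ and $\Omega_c$ be the neighborhoods of $c$ of widths $\ell$ and $2\ell$. Take for $\phi$ and $\psi$ the plane wave $e^{-i\mathbf k\cdot\mathbf r_i}$ restricted to $c$ and $c'$, and form $\Gamma^c_n$ with the terms inside $\Omega_c$. By (8) and (10),

$$
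G_n[\rho']=\frac1{|\Lambda|}\sum_c\langle\Gamma^c_n\rangle+O(\lambda^M),
$$

and likewise at order $M$. We have $\|\phi\|_2\|\psi\|_2\le|c'|\le C\ell^d$, and each site lies in a bounded number of the $\Omega_c$. The Lemma then gives

$$
|G_M[\rho']-G_n[\rho']|\le\frac{C\epsilon_n}{|\Lambda|}\sum_c|c'|\big(1+\langle Q_{\Omega_c}\rangle\big)+C\lambda^M\le C\epsilon_n(1+\delta\ell^d).
$$

Together with (13), this is (6). ∎

For Theorem 2 we must show that double occupancy is rare in $\rho'$. Write $\bar\rho=\mathcal R(\rho')$, where $\mathcal R$ is the product of the on-site channels with Kraus operators $1-D_i$ and $a_{i\downarrow}D_i$. Let $P_X=\prod_{i\in X}(1-D_i)$. For even $O$ supported on $X$, the dual $\mathcal R^*(O)$ is supported on $X$, commutes with $P_X$, and satisfies

$$
P_X\big(\mathcal R^*(O)-O\big)P_X=0. \tag{21}
$$

A local term $z$ of $Z_p$ also commutes with $P_X$, so $\mathcal R^*(z)-z\le2\|z\|\sum_{i\in X}D_i$. Each removed electron lowers $UQ/2+hN$ by $U/2+h$. Hence $\mathcal R$ changes the expectation of $H_M+R+hN$ by at most

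$$
-(U/2-C)\langle D\rangle+C\lambda^M|\Lambda|.
$$

The entropy drops by at most the Shannon entropy of the Kraus outcomes, as follows from subadditivity in a dilation of $\mathcal R$. The binary entropy of a probability $p$ is at most $\nu p+e^{-\nu}$ for any $\nu$. With $\nu=\beta U/4$, the drop is therefore at most $\beta U\langle D\rangle/4+e^{-\beta U/4}|\Lambda|$. Since $\rho'$ minimizes the free energy, or the energy if $\beta=\infty$, we conclude that

$$
\operatorname{Tr}\rho'D\le C\lambda^M|\Lambda|. \tag{22}
$$

As $Q=|\Lambda|-N+2D$, this gives $\delta\le|x|+C\lambda^M$. For $h=0$, the same argument after the particle-hole map bounds the density of empty sites, so $\delta\le C\lambda^M$. By (12), the term $C\lambda^M$ can be dropped from the bracket in (6).

Finally apply (11) and (21) to the operators $F_i$ of (14), and average over $i$ using Cauchy-Schwarz:

$$
|G_n[\rho']-G_n[\bar\rho]|\le C\ell^d(\ell^d\lambda^M)^{1/2}\le C\lambda^n.
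$$

This proves Theorem 2. ∎

Theorem 3 requires a comparison of two different equilibrium states. We purify them, and connect each purification to a product state by a local unitary. Related constructions appear in Refs. [11,12], and we give the version needed here.

Regard the quasispin algebra as a Hilbert space with the normalized trace product. Operators act on it from the left ($O^L$) and from the right ($O^R$), so it is a lattice of doubled spins. The identity $|1\rangle$ is a product state. Let $p_X$ project on this state on the sites of $X$. For an interaction $g$ on the doubled spins define

$$
\kappa(g)=\sum_X\big[p_Xg_X(1-p_X)-(1-p_X)g_Xp_X\big].
$$

Each term has norm at most $\|g_X\|$. For Hermitian $g$, the operator $\kappa(g)$ is anti-Hermitian and $\kappa(g)|1\rangle=-(g-\langle1|g|1\rangle)|1\rangle$. Solve, for $0\le u\le1$,

$$
\partial_ug=[g,\kappa(g)],\qquad\partial_uV=V\kappa(g),\qquad g(0)=\beta K_n^L/2,\quad V(0)=1. \tag{23}
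$$

Then $g(u)=V^\dagger g(0)V$, so $V(u)|1\rangle$ obeys the normalized imaginary-time equation for $g(0)$. Thus $V_n=V(1)$ maps $|1\rangle$ to the normalized vector $e^{-\beta K_n/2}$, which purifies $\rho_n$.

To control the flow, expand $g=\sum_mu^mg^{(m)}$. If the terms of $K_n$ involve at most $\nu$ sites, those of $g^{(m)}$ involve at most $\nu(m+1)$ sites and have diameter at most $C(m+1)$. With $b_m=\max_i\sum_{X\ni i}\|g_X^{(m)}\|$, counting overlapping pairs gives

$$
(m+1)b_{m+1}\le2\nu(m+2)\sum_{m'=0}^mb_{m'}b_{m-m'}.
$$

Comparison with the Catalan recursion yields $b_m\le b_0(16\nu b_0)^m$, where $b_0\le C\beta\lambda$. For large $C_0$ the series therefore converges in $\|\cdot\|_*$. Each $g^{(m)}$ is multilinear in $m+1$ copies of $K_n$, so the same estimate controls differences:

$$
\|\kappa_n\|_*\le C\beta\lambda,\qquad\|\kappa_M-\kappa_n\|_*\le C\beta\lambda^{n+1}. \tag{24}
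$$

Adjoin the right-hand spins to the Fock space as ancillas, so that $G_n[\rho_n]=\langle1|V_n^\dagger\Gamma_nV_n|1\rangle$ with normalized plane waves $\phi=\psi$ on $\Lambda$. In the Lemma, replace $\alpha_s^n(O)$ by $V_n^\dagger\alpha_s^n(O)V_n$ and $W_n$ by $V_n^\dagger W_nV_n$. The $\theta_i$ are still fixed. Equation (18) still holds by (9) and (24), because $\beta\lambda\le C$. The Lemma with $Q=0$ then gives

$$
|G_M[\rho_M]-G_n[\rho_n]|\le C\epsilon_n. \tag{25}
$$

It remains to compare $\rho'$ with $\rho_M$. Write $K=K_M$, $V=V_M$ and $H'=H_M+R$. Let $O$ be one of the three quasispin Pauli matrices at a site $i$. For a Hamiltonian $\mathcal H$ define

$$
O^\pm_{\mathcal H}=\int ds\,f(s\mp i\beta/4)\,e^{i\mathcal Hs}Oe^{-i\mathcal Hs},\qquad f(s)=\frac{e^{-s^2/\beta^2}}{\sqrt\pi\,\beta}.
$$

Both weights integrate to one and have modulus $e^{1/16}f(s)$. In an eigenbasis of $\mathcal H$ one checks that

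$$
O^+_{\mathcal H}\,e^{-\beta\mathcal H/2}=e^{-\beta\mathcal H/2}\,O^-_{\mathcal H}. \tag{26}
$$

Thus $\Xi_{i,O}=(O_K^+)^L-(O_K^-)^R$ annihilates $V|1\rangle$.

The doubled spins also act, by left and right multiplication, on the Hilbert-Schmidt vector $\Psi=\rho'^{1/2}$. We claim that $\Xi_{i,O}$ nearly annihilates it. By (26) for $H'$, it is enough to compare the evolutions of $O$ under $H'$ and $K$. Since $\Psi$ commutes with $H'$, and $Q$ commutes with $O_K(u)$, Duhamel's formula gives

$$
\|(O_{H'}(s)-O_K(s))\Psi\|\le\int_0^{|s|}du\,\big\|[Y_M+R,O_K(\pm u)]\Psi\big\|.
$$

The part with $R$ is at most $C\lambda^M(1+\lambda u)^d$. By (8) and (15), the term $y_{M,j}$ contributes at most

$$
C\min\big(1,e^{C\lambda u-\operatorname{dist}(i,j)}\big)\,\langle\theta_j\rangle^{1/2}.
$$

This kernel has row and column sums at most $C(1+\lambda u)^d$, and the average of $\langle\theta_j\rangle$ is $O(\lambda^M)$. Right multiplication is treated by taking adjoints. Integrating against $f$, with $\beta\le C/\lambda$, we find

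$$
\sum_{i,O}\|\Xi_{i,O}\Psi\|^2\le C\lambda^{M-2}|\Lambda|. \tag{27}
$$

Now write $V^\dagger\Xi_{i,O}V=O^L-O^R+\zeta_{i,O}$. The correction $\zeta$ annihilates $|1\rangle$. By (9) it has norm at most $C\beta\lambda$, and by (10) it is within $Ce^{-m/2}$ of an operator on $B_m(i)$.

We bound it relative to the leading term, as in gap-stability proofs [13]. Take the partial expectation of $\zeta$ in $|1\rangle$ outside $B_m(i)$, and form successive differences in $m$. This writes $\zeta=\sum_m\zeta_m$, with $\zeta_m$ supported in $B_m(i)$ and

$$
\zeta_m\,p_{B_m(i)}=0,\qquad\|\zeta_m\|\le C(\beta\lambda)^{1/2}e^{-m/4}.
$$

Put $\xi=V^\dagger\Psi$ and $\mathcal N=\sum_j\|(1-p_j)\xi\|^2$. The last display implies $\sum_{i,O}\|\zeta_{i,O}\xi\|^2\le C\beta\lambda\,\mathcal N$. On each site the Pauli algebra gives $\sum_O(O^L-O^R)^2=8(1-p_i)$. For large $C_0$, the triangle inequality and (27) therefore yield

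$$
\mathcal N\le C\lambda^{M-2}|\Lambda|. \tag{28}
$$

Return to (14) at order $M$. Replace each $F_i$ by the quasispin operator $\hat F_i$ that has the same matrix elements when $B_{2\ell}(i)$ is singly occupied. By (11) this costs $C\ell^d(\ell^d\lambda^M)^{1/2}$ on average in $\rho'$, and nothing in $\rho_M$.

By (10), $V^\dagger\hat F_i^LV$ is within $O(\lambda^M)$ of an operator on $B_{3\ell}(i)$. Use (11) with $\Pi=p_{B_{3\ell}(i)}$ to compare its expectations in $\xi$ and $|1\rangle$. By (28) and (12),

$$
|G_M[\rho']-G_M[\rho_M]|\le C\ell^d(\ell^d\lambda^{M-2})^{1/2}\le C\lambda^n.
$$

With (13) and (25), this proves Theorem 3. ∎

We now translate these results into the broadened spectra compared in Ref. [1]. Define

$$
I_\eta(\mathbf k,\omega)=\frac\eta2\int d\tau\,e^{-i\omega\tau-\eta|\tau|}G(\tau).
$$

A pole of weight $w$ appears as a Lorentzian of height $w$ and half-width $\eta$. The lower Hubbard band lies near $\omega=-U/2$. Let $I_\eta^{sc}$ be the same quantity computed from (3) and (4), in the state $\bar\rho$ or $\rho_2$.

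Since $H_2$ conserves $D$, the function $G_2$ splits according to the change in $D$ produced by $A_2$. The part with no change gives $I_\eta^{sc}$. The upper-band part is $e^{iU\tau/2}$ times a function with two bounded derivatives, because commutators with $Z_1+\lambda Z_2$ again give finite-range odd operators. Two integrations by parts bound its contribution by $C\lambda^2$ for $\omega\le0$ and $\eta\le t$. The other parts of $A_2$ are $O(\lambda)$ and enter quadratically. Hence, for $\omega\le0$ and $J\le\eta\le t$,

$$
|I_\eta-I_\eta^{sc}|\le C\,\frac{t^3}{U^2\eta}\Big[1+|x|\Big(\frac t\eta+\ln\frac Ut\Big)^d\Big]. \tag{29}
$$

For $\eta<J$ there is an extra factor $(J/\eta)^{d+1}$.

At half filling the bracket is absent, and the error at resolution $J$ is $O(t/U)$ in every dimension. The second-order model stays accurate for $t\tau\ll(U/t)^{1+1/(d+2)}$, compared with $(U/t)^{2/(d+1)}$ from the light-cone estimate. On the square lattice the exponent rises from $2/3$ to $5/4$. With doping, the square-lattice error at resolution $J$ is $O(t/U+xU/t)$.

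The rate in (29) cannot be improved within our class of models. Consider a ring of three sites with uniform hopping $t$, or any number of disconnected copies, at $h=0$ and $\beta\to\infty$. Each ring has four ground states of spin $1/2$, with energy $-6t^2/U+O(t^4/U^3)$. The totally symmetric two-electron singlets have, apart from $U/2$, the Hamiltonian

$$
\begin{pmatrix}-2t&-2\sqrt2\,t\\-2\sqrt2\,t&U\end{pmatrix},\qquad E=-2t-\frac{8t^2}U+\frac{16t^3}{U^2}+O\Big(\frac{t^4}{U^3}\Big),
$$

where $E$ is the lower eigenvalue. This level is separated from all other two-electron levels by a distance of order $t$ or more. Its removal weight, summed over momentum and spin, tends to $1/2$. So for some $\mathbf k$ it gives an isolated pole whose weight tends to $w>0$.

The model (3) puts this level at $-2t-8t^2/U$, and (4) gives its weight up to $O(\lambda^2)$. At a distance $\eta$ from the pole, the error is then $(8w+o(1))\,t^3/U^2\eta$ for $t^3/U^2\ll\eta\ll t$, which saturates (29).

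The bare $t$-$J$ model puts the level at $-2t-4t^2/U$. It is displaced by $J$, and the error at $\eta=J$ is at least $w/2+o(1)$, however large $U$ is. The three-site terms therefore cannot be dropped. Nor can the correction in (4), which changes the band weights at order $t/U$ [1,14].

In conclusion, the complete strong-coupling model gives the Hubbard one-particle spectrum on the scale $J$, with an error that is independent of the size of the system and of optimal order at half filling. Two questions remain open. The constants are not optimized, so the theorems do not certify the particular value $U/t=10$ studied in Ref. [1]. Also, below the temperature $C_0J$ or at finite doping, the effective model is evaluated in the transformed Hubbard state. Replacing that state by the effective model's own equilibrium state would require a stability property of the phase, which we have not proved.

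---

[1] H. Eskes and R. Eder, *Hubbard model versus t-J model: The one-particle spectrum*, arXiv:cond-mat/9609233.

[2] O. P. Sushkov, G. A. Sawatzky, R. Eder, and H. Eskes, Phys. Rev. B **56**, 11769 (1997).

[3] Y. Wang *et al.*, arXiv:1505.08143 and arXiv:1801.03709.

[4] N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **96**, 545 (1999).

[5] T. Miyao, arXiv:2605.30663.

[6] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[7] Z. Gong, N. Yoshioka, N. Shibata, and R. Hamazaki, Phys. Rev. Lett. **124**, 210606 (2020); Phys. Rev. A **101**, 052122 (2020).

[8] A. B. Harris and R. V. Lange, Phys. Rev. **157**, 295 (1967); M. Takahashi, J. Phys. C **10**, 1289 (1977); A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

[9] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); M. B. Hastings and T. Koma, *ibid.* **265**, 781 (2006). For time-dependent fermionic interactions see B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018).

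[10] S. Östlund and M. Granath, Phys. Rev. Lett. **96**, 066404 (2006); see also B. Kumar, Phys. Rev. B **77**, 205115 (2008).

[11] For imaginary-time evolution by local unitaries see M. Motta *et al.*, Nat. Phys. **16**, 205 (2020); M. B. Hastings and A. Schmidhuber, arXiv:2610.03697.

[12] For operators annihilating a purified Gibbs state, and their use at high temperature, see W. Cottrell, B. Freivogel, D. M. Hofman, and S. F. Lokhande, arXiv:1811.11528; C.-F. Chen, M. J. Kastoryano, and A. Gilyén, arXiv:2311.09207; C. Rouzé, D. Stilck França, and Á. M. Alhambra, arXiv:2403.12691.

[13] S. Bravyi and M. B. Hastings, Commun. Math. Phys. **307**, 609 (2011).

[14] H. Eskes, A. M. Oleś, M. B. J. Meinders, and W. Stephan, Phys. Rev. B **50**, 17980 (1994).
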